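\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\murec}{\mu_{\mathrm{rec}}}
\newcommand{\mucan}{\mu_{\mathrm{can}}}

\begin{document}

\title{The sandglass conjecture and Shearer's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simonyi's sandglass conjecture predicts that $|\cA||\cB| \le 2^n$ for every recovering pair $(\cA,\cB)$ of families of subsets of $[n]$.
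We give a short, computer-free proof that $|\cA||\cB| \le 2.231^n$.
This implies the theorem of Mond, Souza and Versteegen that separates recovering pairs from cancellative pairs, and it improves Costa's bound of $2.23949^n$.
The proof consists of one application of Shearer's inequality and the maximisation of a quadratic polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Two families $\cA$ and $\cB$ of subsets of $[n]$ form a \emph{recovering pair} if the implications
\begin{align}
\label{eq:left}
    A \setminus B = A' \setminus B' &\implies A = A', \\
\label{eq:right}
    B \setminus A = B' \setminus A' &\implies B = B'
\end{align}
hold for all $A, A' \in \cA$ and $B, B' \in \cB$.
The central question about such pairs is Simonyi's ``sandglass conjecture'', which dates from 1989 and appears in his paper with Ahlswede~\cite{AS}.

\begin{conjecture}
\label{conj:sandglass}
If $(\cA,\cB)$ is a recovering pair over $[n]$, then $|\cA||\cB| \le 2^n$.
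\end{conjecture}

The power sets of two complementary subsets of $[n]$ attain this value.
We prove the following upper bound.

\begin{theorem}
\label{thm:recovering}
Every recovering pair $(\cA,\cB)$ over $[n]$ satisfies
\[
    |\cA||\cB| \le 2.231^n.
\]
\end{theorem}

Much of the earlier work on Conjecture~\ref{conj:sandglass} goes through a weaker notion.
A pair is \emph{cancellative} if \eqref{eq:left} holds whenever $B = B'$ and \eqref{eq:right} holds whenever $A = A'$.
Holzman and K\"orner~\cite{HK} introduced these pairs and bounded $|\cA||\cB|$ for them by $2.3264^n$, which Janzer~\cite{Janzer} lowered to $2.2682^n$.
For recovering pairs, Solt\'esz~\cite{Soltesz} obtained $2.284^n$, and Nair and Yazdanpanah~\cite{NY} obtained $2.2663^n$.

Let $\murec$ and $\mucan$ be the limits, as $n \to \infty$, of the largest value of $(|\cA||\cB|)^{1/n}$ among recovering pairs and among cancellative pairs over $[n]$, respectively.
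Both limits exist, since both classes are closed under products on disjoint ground sets.
A construction of Tolhuizen~\cite{Tolhuizen} gives $\mucan \ge 9/4$, so cancellation alone cannot take the bound below $2.25^n$.
Mond, Souza and Versteegen~\cite[Theorem~1.3]{MSV} showed that the two rates are different.

\begin{theorem}[Mond, Souza and Versteegen]
\label{thm:separation}
Set $\alpha = 0.27$ and $\theta = 2.222$.
Every recovering pair $(\cA,\cB)$ over a set of $n$ elements satisfies
\begin{equation}
\label{eq:separation}
    |\cA||\cB| \le \max\bigl\{2.2499,\ \theta^{\alpha} \mucan^{1-\alpha}\bigr\}^n.
\end{equation}
Moreover, $\murec < \mucan$.
\end{theorem}

Their proof reduces to uniform pairs, applies induction, builds auxiliary cancellative pairs called filtered pairs, and ends with a computer check.
With Janzer's bound it gives $\murec \le 2.2543$.
Fang and Huang~\cite{FH} then proved that $\mucan = 9/4$ (see Chang~\cite{Chang} for another proof), which turns \eqref{eq:separation} into $2.2499^n$.
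Most recently, Costa~\cite{Costa} reached $2.23949^n$ by combining a family of entropy inequalities with filtered pairs, the Fang--Huang theorem, a minimal counterexample argument and a computer verification.

Theorem~\ref{thm:recovering} implies Theorem~\ref{thm:separation}, and its proof needs no uniformity, induction, filtered pairs, upper bound on $\mucan$ or computer.
The idea is as follows.
For random $X \in \cA$ and $Y \in \cB$, the set $X \setminus Y$ reveals both $X$ and $X \cap Y$.
Hence $\cA$ is small if $X \cap Y$ carries a good share of the entropy of $Y$, and Shearer's inequality shows that it does, up to an error term.
This starting point is shared with Costa~\cite[Lemma~3.2]{Costa}.
The new step is to apply Shearer's inequality only \emph{outside a second member of $\cA$}, which is enough because $Y$ is determined there.
The error term then becomes so small that a single inequality suffices, with enough room to optimise it by hand.

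Section~\ref{sec:prelims} collects the facts about entropy that we need, and Section~\ref{sec:main} contains the main lemma.
Both theorems are deduced in Section~\ref{sec:separation}, using an elementary estimate proved in Appendix~\ref{sec:appendix}.

\section{Preliminaries}
\label{sec:prelims}

Logarithms are to base $2$.
We write $H(Z)$ for the entropy of a finitely valued random variable $Z$, and $h(t) \coloneqq -t \log t - (1-t)\log(1-t)$ for the binary entropy function, with $h(0) = h(1) = 0$.
We use the chain rule, subadditivity, and the fact that conditioning does not increase entropy; see~\cite{CT}.

We also need the weighted form of Shearer's inequality~\cite{CGFS}, whose standard proof we include.

\begin{lemma}[Shearer's inequality]
\label{lem:shearer}
Let $Y$ be a random subset of $[n]$ and let $U \subseteq [n]$.
Suppose that sets $S_1, \dotsc, S_m \subseteq [n]$ have weights $w_1, \dotsc, w_m \ge 0$ such that $\sum_{j \colon i \in S_j} w_j \ge 1$ for every $i \in U$.
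Then
\[
    H(Y \cap U) \le \sum_{j=1}^m w_j H(Y \cap S_j).
\]
\end{lemma}

\begin{proof}
Let $Y_i$ be the indicator of the event $i \in Y$, and for $i \in U$ put $e_i \coloneqq H(Y_i \mid Y \cap U \cap [i-1]) \ge 0$.
The chain rule gives $H(Y \cap U) = \sum_{i \in U} e_i$.
As conditioning does not increase entropy, it also gives
\[
    H(Y \cap S_j) \ge H(Y \cap S_j \cap U) \ge \sum_{i \in S_j \cap U} e_i.
\]
Multiply by $w_j$ and sum over $j$.
\end{proof}

\section{Projections and main lemma}
\label{sec:main}

Throughout this section, $\cA$ and $\cB$ are nonempty families of subsets of $[n]$, and $X \in \cA$ and $Y \in \cB$ are chosen independently and uniformly at random.
For $i \in [n]$, put
\begin{equation}
\label{eq:marginals}
    a_i \coloneqq \mathbb{P}(i \in X), \qquad b_i \coloneqq \mathbb{P}(i \in Y).
\end{equation}
The main lemma says that, up to an error term, the projection of $Y$ to $X$ keeps at least half of the entropy of $Y$.

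\begin{lemma}
\label{lem:main}
If $(\cA,\cB)$ is cancellative, then
\[
    H(Y) \le 2H(X \cap Y \mid X) + \sum_{i=1}^n |1-2a_i|\,(1-a_i)\,h(b_i).
\]
\end{lemma}

\begin{proof}
Fix $C \in \cA$ and let $U \coloneqq [n] \setminus C$.
By cancellation, $Y \cap U = Y \setminus C$ determines $Y$, so $H(Y) = H(Y \cap U)$.
Give each set $A \in \cA$ the weight $2/|\cA|$, and add each singleton $\{i\} \subseteq U$ with weight $|1-2a_i|$.
Every $i \in U$ is then covered with total weight $2a_i + |1-2a_i| \ge 1$, and Lemma~\ref{lem:shearer} yields
\[
    H(Y) \le \frac{2}{|\cA|} \sum_{A \in \cA} H(A \cap Y) + \sum_{i \notin C} |1-2a_i|\, h(b_i).
\]
By independence, the first term on the right equals $2H(X \cap Y \mid X)$.
Now average over $C \in \cA$, noting that the proportion of sets $C$ with $i \notin C$ is $1-a_i$.
\end{proof}

Without the factor $1-a_i$, Lemma~\ref{lem:main} holds for arbitrary families, and in that form it follows from an estimate in the proof of~\cite[Lemma~3.2]{Costa}.
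Projecting away from a member of $\cA$ and averaging is the device of Holzman and K\"orner~\cite{HK}.
Costa also obtains terms containing $(1-a_i)h(b_i)$, by a longer route and in a different inequality~\cite[Theorem~3.6]{Costa}.

We now bring in the recovering property.

\begin{proposition}
\label{prop:bound}
If $(\cA,\cB)$ is recovering, then
\[
    2\log|\cA| + \log|\cB| \le \sum_{i=1}^n f(a_i,b_i),
\]
where $f(a,b) \coloneqq 2h\bigl(a(1-b)\bigr) + |1-2a|\,(1-a)\,h(b)$.
\end{proposition}

\begin{proof}
By \eqref{eq:left}, the set $X \setminus Y$ determines $X$.
Once $X$ is known, $X \setminus Y$ and $X \cap Y$ determine each other.
Therefore
\begin{equation}
\label{eq:recover}
    H(X \setminus Y) = H(X) + H(X \setminus Y \mid X) = H(X) + H(X \cap Y \mid X).
\end{equation}
A recovering pair is cancellative, so Lemma~\ref{lem:main} and \eqref{eq:recover} give
\[
    2H(X) + H(Y) \le 2H(X \setminus Y) + \sum_{i=1}^n |1-2a_i|\,(1-a_i)\,h(b_i).
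\]
Finally, $H(X) = \log|\cA|$ and $H(Y) = \log|\cB|$, while subadditivity and independence give $H(X \setminus Y) \le \sum_{i} h\bigl(a_i(1-b_i)\bigr)$.
\end{proof}

Identity \eqref{eq:recover} is the only step that needs more than cancellation.
It is the entropy form of the counting identity behind~\cite[Proposition~4.1]{MSV}, and it is used in this form in~\cite{Costa}.

\section{Separating the two rates}
\label{sec:separation}

As in~\cite{MSV}, we finish by symmetrising and bounding a function of two variables.
The following estimate is proved in Appendix~\ref{sec:appendix}.

\begin{claim}
\label{cl:optimisation}
For all $a, b \in [0,1]$ we have $f(a,b) + f(b,a) < 3.473$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:recovering}]
We may assume that both families are nonempty.
Apply Proposition~\ref{prop:bound} to the recovering pairs $(\cA,\cB)$ and $(\cB,\cA)$, and add the two inequalities.
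With $a_i$ and $b_i$ as in \eqref{eq:marginals}, Claim~\ref{cl:optimisation} gives
\[
    3 \log \bigl(|\cA||\cB|\bigr) \le \sum_{i=1}^n \bigl( f(a_i,b_i) + f(b_i,a_i) \bigr) \le 3.473\,n.
\]
Since $2^{3.473/3} < 2.231$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
As $2.231 < 2.2499$, the bound \eqref{eq:separation} follows from Theorem~\ref{thm:recovering}.
Together with Tolhuizen's bound~\cite{Tolhuizen}, the same theorem gives
\[
    \murec \le 2.231 < 9/4 \le \mucan.
\]

For completeness, we recall Tolhuizen's argument in the form given in~\cite[Section~3]{FH}.
Let $n = 3k$ and choose $v_1, \dotsc, v_n \in \mathbb{F}_2^k$ independently and uniformly at random.
A given $k$-subset of $[n]$ indexes a basis with probability $\prod_{j=1}^k (1-2^{-j}) > 1/4$.
So for some choice of the vectors there is a family $\cF$ of at least $2^{-k-2}\binom{3k}{k} = (3/2)^{n-o(n)}$ sets that index bases and all have the same sum $\sum_{i \in F} v_i$.
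If $F, F', G \in \cF$ and $F \setminus G = F' \setminus G$, then $F \triangle F'$ is a subset of $G$ whose vectors sum to zero, so it is empty.
Thus $(\cF,\cF)$ is cancellative, and $\mucan \ge 9/4$.
\end{proof}

\appendix

\section{Proof of Claim~\ref{cl:optimisation}}
\label{sec:appendix}

We replace $h$ by parabolas and then complete two squares.

\begin{proof}[Proof of Claim~\ref{cl:optimisation}]
The Taylor expansion of $h$ about $1/2$ reads
\[
    h(t) = 1 - \frac{1}{\ln 2} \sum_{k \ge 1} \frac{w^k}{2k(2k-1)}, \qquad \text{where } w = (1-2t)^2,
\]
so $h(t)$ is a concave function of $w \in [0,1]$ and lies below its tangents.
At $w = 0$ it has value $1$ and slope $-1/(2\ln 2) < -2/3$.
At $w = 9/25$, that is, at $t = 1/5$, it has value $\log 5 - 8/5 < 0.722$ and slope $-h'(t)/(4-8t) = -5/6$.
Hence, for all $t \in [0,1]$,
\begin{equation}
\label{eq:parabolas}
    h(t) \le 1 - \tfrac{2}{3}(1-2t)^2
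    \qquad \text{and} \qquad
    h(t) \le 1.022 - \tfrac{5}{6}(1-2t)^2.
\end{equation}

Put $x \coloneqq |1-2a|$, $y \coloneqq |1-2b|$, $u \coloneqq a(1-b)$ and $v \coloneqq b(1-a)$, so that
\[
    f(a,b) + f(b,a) = 2h(u) + 2h(v) + x(1-a)h(b) + y(1-b)h(a).
\]
We have $1-a \le (1+x)/2$ and $1-b \le (1+y)/2$, and expanding shows that
\[
    (1-2u)^2 + (1-2v)^2 = \tfrac{1}{2}(1+x^2)(1+y^2).
\]
Apply the first bound in \eqref{eq:parabolas} to $h(a)$ and $h(b)$, and the second to $h(u)$ and $h(v)$.
In terms of $s \coloneqq x+y$ and $p \coloneqq xy$, this gives
\begin{align*}
    6\bigl(f(a,b) + f(b,a)\bigr)
    &\le 24.528 - 5(1+x^2)(1+y^2) \\
    &\qquad + x(1+x)(3-2y^2) + y(1+y)(3-2x^2) \\
    &= 19.528 + 3s + 4p - 2s^2 - 2sp - 9p^2 \\
    &= 19.528 + \tfrac{89}{68} - \tfrac{1}{8}(4s+2p-3)^2 - \tfrac{17}{2}\bigl(p - \tfrac{5}{34}\bigr)^2.
\end{align*}
Since $89/68 < 1.31$, the last line is less than $20.838 = 6 \cdot 3.473$.
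\end{proof}

\end{document}
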